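\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[all,cmtip]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm-main}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}^{\otimes}}
\newcommand{\Lax}{\mathrm{Lax}}
\newcommand{\Fun}{\mathrm{Fun}}
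\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Grp}{\mathrm{Grp}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\sma}{\wedge}

\title{Thom spectra, higher $THH$ and ratios of orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Mf$ be the Thom $E_\infty$-$R$-algebra of a map of $E_\infty$-groups $f:G\to\Pic(R)$. Rasekh, Stonek and Valenzuela identified its tensor with a pointed space $X$ as $Mf\sma\bS[X\odot G]$. We give a short proof of their theorem, starting from the adjunction that defines $Mf$. Both algebras corepresent the same functor, because a family of orientations indexed by $X$ can be divided by its value at the basepoint. The argument requires no splitting of $E_\infty$-groups, and no compatibility of the Thom construction with products, tensors or other colimits.
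\end{abstract}

\maketitle

\section{Introduction}

An $E_\infty$-algebra $A$ over an $E_\infty$-ring spectrum $R$ can be tensored with any space $X$. For the circle, $X\otimes_RA$ is topological Hochschild homology \cite{msv}; spheres and tori give its higher and iterated versions. Schlichtkrull \cite{sch} computed these tensors for Thom spectra of infinite loop maps into $BGL_1(\bS)$. Rasekh, Stonek and Valenzuela \cite[Theorem 4.13]{rsv} extended the computation to maps into the Picard space of an arbitrary $R$. The purpose of this note is to give a simpler proof of their result:

\begin{mainthm}
Let $R$ be an $E_\infty$-ring spectrum and $f:G\to\Pic(R)$ a map of $E_\infty$-groups. For every pointed space $X$ we have
\[X\otimes_RMf\simeq Mf\sma\bS[X\odot G]\]
as $E_\infty$-$Mf$-algebras, and hence as $E_\infty$-$R$-algebras, naturally in $X$.
\end{mainthm}

In this formula $X\odot G$ is the tensor of the $E_\infty$-group $G$ with the pointed space $X$, and $\bS[-]$ is the spherical group ring.

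The idea is the following. An algebra map $\varphi:Mf\to A$, or \emph{orientation}, is a multiplicative family of module maps $\varphi_g:f(g)\to A$. As $G$ is a group, each $\varphi_g$ trivializes $A\sma_Rf(g)$. Two orientations therefore have a ratio, which is a character $G\to GL_1A$. Now an algebra map $X\otimes_RMf\to A$ is a family of orientations $\varphi^x$ indexed by $X$. Giving such a family amounts to giving its value $\varphi^{x_0}$ at the basepoint together with the pointed family of characters $\varphi^x/\varphi^{x_0}$, and the latter is a single character of $X\odot G$. To make this coherent, we divide once and for all by the universal orientation $\id:Mf\to Mf$. This means inverting one natural transformation, and its invertibility is checked on objects in the homotopy category.

Let us compare this with the earlier arguments. The proof in \cite{rsv} follows a strategy which Blumberg \cite{blumberg} used for the circle. It first shows that the Thom construction commutes with tensors \cite[4.10]{rsv}. It then splits $X\otimes G$ as $G\times(X\odot G)$ over $G$, by passing to connective spectra \cite[3.4, 3.5]{rsv}. Finally, it transports the splitting using the theorem of \cite{abg} that the Thom construction is symmetric monoidal, and identifies the Thom spectrum of the trivial map. The shortcut of \cite[4.11]{rsv} concerns only the first of these steps. Our proof dispenses with the commutation, the splitting and the monoidality. We keep the universal property of $Mf$, for the one given map $f$, and the case of a trivial map, which we prove directly (Lemma~\ref{lemma-constant}). The one additional ingredient is a commutative square (Lemma~\ref{lemma-invertible}).

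A second route, closer to ours, passes through the Thom isomorphism $Mf\sma_RMf\simeq Mf\sma\bS[G]$ of \cite{mahowald}, \cite[3.16, 3.17]{acb}. Rasekh and Stonek \cite[Section 3.2]{rs} show that $X\otimes_RA$ is the pointed tensor of $X$ with $A\sma_RA$ in augmented $A$-algebras. The theorem follows from this once the Thom isomorphism has been established as an equivalence of augmented $E_\infty$-$Mf$-algebras and group rings have been shown to preserve pointed tensors. We recall a deduction of this kind for Hopf--Galois extensions in the thesis of Ergus \cite{ergus}, though we have not checked it against the text. Our proof can be seen as what remains of this route when one works with corepresented functors from the start. Neither of those results is assumed, and neither augmented algebras nor $Mf\sma_RMf$ appear.

We do not claim the underlying ideas as new. That orientations form a torsor under characters goes back to May, Quinn and Ray \cite{may}; see \cite{abghr}, \cite{cm} and especially \cite[Section 3]{acb}. Proposition~\ref{prop-ratio} is a pointed and natural form of that fact. Lemma~\ref{lemma-invertible} is a special case of a standard fact on rigid tensor categories \cite[1.13]{dm}. Our contribution is to show that these elementary statements, which we prove in full, already give the theorem for all $X$ by the Yoneda lemma. The resulting argument also applies in situations where the splitting used in \cite{rsv} fails; see Remark~\ref{rmk-rigid}.

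\subsection{Notations and conventions}
We work with $\infty$-categories as in \cite{htt}, \cite{ha}. We write $\sS$ and $\sS_*$ for spaces and pointed spaces, and $\Map_*$ for mapping spaces in $\sS_*$. We write $\Grp\subseteq\Mon\subseteq\Fun(\Fin_*,\sS)$ for the full subcategories of $E_\infty$-groups and $E_\infty$-monoids. Mapping spaces in these two are pointed by the trivial map.

For an $E_\infty$-ring spectrum $R$ we put $\CAlg_R=\CAlg(\Mod_R)$. If $T\in\CAlg_R$, we identify $\CAlg_T$ with $(\CAlg_R)_{T/}$ \cite[3.4.1.7]{ha}. Smash products are written $\sma$. A general symmetric monoidal $\infty$-category has product $\boxtimes$ and unit $\one$.

\section{Tensors and monoidal transformations}

We begin by recording the adjunctions that define the terms in the theorem. We then prove two lemmas about monoidal transformations into a constant functor.

\subsection{Generalities}
The tensor of an $E_\infty$-$R$-algebra $T$ with a space $X$ is characterized by the natural equivalence
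\begin{equation}\label{eq-tensor}
\Map_{\CAlg_R}(X\otimes_RT,A)\simeq\Map_{\sS}(X,\Map_{\CAlg_R}(T,A)).
\end{equation}
Likewise, the tensor of an $E_\infty$-group $G$ with a pointed space $X$ is characterized by
\begin{equation}\label{eq-odot}
\Map_{\Grp}(X\odot G,H)\simeq\Map_*(X,\Map_{\Grp}(G,H)).
\end{equation}
In other words, $-\odot G$ is the colimit-preserving functor $\sS_*\to\Grp$ with value $G$ at $S^0$.

An $E_\infty$-monoid $G$ classifies a left fibration $p:G^\otimes\to\Fin_*$, by means of which we regard it as a symmetric monoidal $\infty$-groupoid. For a symmetric monoidal $\infty$-category $\C$, let $\Lax(G,\C)$ be the $\infty$-category of lax symmetric monoidal functors, i.e.\ of maps of $\infty$-operads $G^\otimes\to\C^\otimes$. We call its morphisms \emph{monoidal transformations} and write $\Nat_\C(-,-)$ for its mapping spaces. A commutative algebra $A:\Fin_*\to\C^\otimes$ gives a \emph{constant} functor $\{A\}=A\circ p\in\Lax(G,\C)$.

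If a symmetric monoidal functor $\C\to\D$ has a right adjoint, then the latter is lax symmetric monoidal, and postcomposition gives adjunctions
\begin{equation}\label{eq-adj}
\CAlg(\C)\rightleftarrows\CAlg(\D),\qquad \Lax(G,\C)\rightleftarrows\Lax(G,\D)
\end{equation}
\cite[7.3.2.7, 7.3.2.13]{ha}. Being given by postcomposition, they commute with $A\mapsto\{A\}$. For $T\in\CAlg_R$, we will apply this to extension of scalars $T\sma_R-:\Mod_R\to\Mod_T$ and to $T\sma\Sigma^\infty_+:\sS\to\Mod_T$.

The right adjoint of $T\sma\Sigma^\infty_+$ takes $A\in\CAlg_T$ to its multiplicative $E_\infty$-monoid $\Omega^\infty A$. Any map from an $E_\infty$-group $H$ to $\Omega^\infty A$ lands in the union $GL_1A$ of the invertible components, so
\begin{equation}\label{eq-groupring}
\Map_{\CAlg_T}(T\sma\bS[H],A)\simeq\Map_{\Mon}(H,\Omega^\infty A)\simeq\Map_{\Grp}(H,GL_1A).
\end{equation}

\subsection{Transformations into a constant functor}

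\begin{lemma}\label{lemma-constant}
For $E_\infty$-monoids $G$ and $N$ there is an equivalence
\[\Nat_{\sS}(\{*\},\{N\})\simeq\Map_{\Mon}(G,N),\]
natural in $N$.
\end{lemma}

\begin{proof}
Since the monoidal structure of $\sS$ is cartesian, $\Lax(G,\sS)$ is a full subcategory of $\Fun(G^\otimes,\sS)$ \cite[2.4.1.7]{ha}. Under unstraightening \cite[2.2.1.2]{htt}, $\{*\}$ becomes the identity of $G^\otimes$, and $\{N\}$ becomes the pullback of $N^\otimes\to\Fin_*$ along $p$. The left hand side is thus the space of sections of this pullback, i.e.\ of maps $G^\otimes\to N^\otimes$ over $\Fin_*$. By straightening, this is $\Map_{\Mon}(G,N)$.
\end{proof}

\begin{lemma}\label{lemma-invertible}
Let $G$ be an $E_\infty$-group and $L:G\to\C$ a symmetric monoidal functor. Every monoidal transformation $\theta:L\to\{\one\}$ is an equivalence.
\end{lemma}

\begin{proof}
It suffices to check each component $\theta_g:L(g)\to\one$. At the unit $e$ of $G$, the component $\theta_e$ is inverse to the unit equivalence $\one\to L(e)$. Given $g$, choose $h$ with $gh\simeq e$, and consider the commutative square
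\[\xymatrix@C+1.5pc{
L(g)\boxtimes L(h)\ar[r]^-{\theta_g\boxtimes\id}\ar[d]_-{\id\boxtimes\theta_h} & L(h)\ar[d]^-{\theta_h}\\
L(g)\ar[r]_-{\theta_g} & \one.}\]
Since $\theta$ is monoidal, the equivalences $L(g)\boxtimes L(h)\simeq L(gh)\simeq L(e)$ identify the diagonal with $\theta_e$, so the diagonal is an equivalence. Hence $\theta_g$ has a right inverse and $\theta_g\boxtimes\id$ has a left inverse. The functor $-\boxtimes L(h)$ is an equivalence, with inverse $-\boxtimes L(g)$, so $\theta_g$ has a left inverse as well.
\end{proof}

\section{Thom spectra}

Fix an $E_\infty$-ring spectrum $R$ and a map of $E_\infty$-groups $f:G\to\Pic(R)$, where $\Pic(R)$ is the $E_\infty$-group of invertible $R$-modules. We recall the definition of $Mf$ and describe the algebra maps out of it. The theorem follows by mapping $X$ into that description.

\subsection{Orientations}
The functor $\CAlg_R\to\Lax(G,\Mod_R)$, $A\mapsto\{A\}$, has a left adjoint given by operadic left Kan extension. On underlying modules, this left adjoint takes the colimit over $G$ \cite[3.1.3]{ha}, \cite[2.8, 2.11]{acb}.

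\begin{defn}
Regard $f$ as a symmetric monoidal functor $G\to\Mod_R$. The \emph{Thom $E_\infty$-$R$-algebra} $Mf$ is the value at $f$ of this left adjoint. Thus, naturally in $A\in\CAlg_R$,
\begin{equation}\label{eq-thom}
\Map_{\CAlg_R}(Mf,A)\simeq\Nat_{\Mod_R}(f,\{A\}).
\end{equation}
\end{defn}

This is how the $E_\infty$-structure on $Mf$ is constructed in \cite[3.2]{acb}, and it is the structure considered in \cite{rsv}. From now on we abbreviate $T=Mf$. For $A\in\CAlg_T$, we take the structure map $T\to A$ as the basepoint of $\Map_{\CAlg_R}(T,A)$.

\begin{prop}\label{prop-ratio}
There is an equivalence of pointed spaces
\[\Map_{\CAlg_R}(T,A)\simeq\Map_{\Grp}(G,GL_1A),\]
natural in $A\in\CAlg_T$.
\end{prop}

\begin{proof}
Let $u:f\to\{T\}$ correspond to $\id_T$ under \eqref{eq-thom}, and let
\[\theta:T\sma_Rf\to\{T\}\]
be its transpose in $\Lax(G,\Mod_T)$. The functor $T\sma_Rf$ is symmetric monoidal and $T$ is the unit of $\Mod_T$, so $\theta$ is an equivalence by Lemma~\ref{lemma-invertible}. We obtain
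\begin{align*}
\Map_{\CAlg_R}(T,A)
&\simeq\Nat_{\Mod_R}(f,\{A\}) &&\text{by \eqref{eq-thom}}\\
&\simeq\Nat_{\Mod_T}(T\sma_Rf,\{A\}) &&\text{by \eqref{eq-adj} for }T\sma_R-\\
&\simeq\Nat_{\Mod_T}(\{T\},\{A\}) &&\text{by precomposing with }\theta^{-1}\\
&\simeq\Nat_{\sS}(\{*\},\{\Omega^\infty A\}) &&\text{by \eqref{eq-adj} for }T\sma\Sigma^\infty_+\\
&\simeq\Map_{\Grp}(G,GL_1A) &&\text{by Lemma~\ref{lemma-constant} and \eqref{eq-groupring}.}
\end{align*}
Since $\theta$ does not depend on $A$, each line is an equivalence of functors $\CAlg_T\to\sS$.

It remains to match the basepoints. As $T$ is initial in $\CAlg_T$, the Yoneda lemma identifies lifts to $\sS_*$ of a functor $\Phi:\CAlg_T\to\sS$ with points of $\Phi(T)$. It therefore suffices to take $A=T$ and follow $\id_T$ through the chain. Its successive images are $u$, $\theta$, $\id_{\{T\}}$, and the constant transformation at the unit map $*\to\Omega^\infty T$. By the naturality in Lemma~\ref{lemma-constant}, the last of these goes to a map $G\to GL_1T$ which factors through $*$, that is, to the trivial map.
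\end{proof}

\subsection{The tensor with a pointed space}
If $X$ is pointed, the inclusion of the basepoint induces a map $T\to X\otimes_RT$, which makes $X\otimes_RT$ an $E_\infty$-$T$-algebra.

\begin{thm}\label{thm-main}
For every pointed space $X$ we have
\[X\otimes_RMf\simeq Mf\sma\bS[X\odot G]\]
as $E_\infty$-$Mf$-algebras, and hence as $E_\infty$-$R$-algebras, naturally in $X$.
\end{thm}

\begin{proof}
Let $A\in\CAlg_T$. Under \eqref{eq-tensor}, restriction along $T\to X\otimes_RT$ becomes evaluation at the basepoint of $X$. Taking fibers over the structure map of $A$ gives the first of the equivalences
\begin{align*}
\Map_{\CAlg_T}(X\otimes_RT,A)
&\simeq\Map_*(X,\Map_{\CAlg_R}(T,A))\\
&\simeq\Map_*(X,\Map_{\Grp}(G,GL_1A)) &&\text{by Proposition~\ref{prop-ratio}}\\
&\simeq\Map_{\Grp}(X\odot G,GL_1A) &&\text{by \eqref{eq-odot}}\\
&\simeq\Map_{\CAlg_T}(T\sma\bS[X\odot G],A) &&\text{by \eqref{eq-groupring}.}
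\end{align*}
All four are natural in $A$ and in $X$, so the Yoneda lemma gives the result.
\end{proof}

\begin{ex}
Taking $X=S^0$ gives the Thom isomorphism $Mf\sma_RMf\simeq Mf\sma\bS[G]$. More generally, $S^n\odot G$ is the $n$-fold suspension of $G$ in $\Grp$, which is $B^nG$. Hence $S^n\otimes_RMf\simeq Mf\sma\bS[B^nG]$, and in particular $THH^R(Mf)\simeq Mf\sma\bS[BG]$.
\end{ex}

\begin{rmk}\label{rmk-rigid}
The following extension shows that the splitting of \cite[3.5]{rsv} is not implicit in our argument. Replace $G$ by a small symmetric monoidal $\infty$-category $\I$ in which every object is dualizable. Let $f:\I\to\Mod_R$ be symmetric monoidal, and define the algebra $Mf=\operatorname{colim}f$ by \eqref{eq-thom}; the left adjoint exists in this generality \cite[2.11]{acb}. The classifying space $|\I|$ is an $E_\infty$-group, because the evaluation maps $i^\vee\boxtimes i\to\one$ become paths in it. Then
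\[X\otimes_RMf\simeq Mf\sma\bS[X\odot|\I|].\]
Only the two lemmas need to be adjusted. The proof of Lemma~\ref{lemma-constant} now yields the space of maps $\I^\otimes\to N^\otimes$ over $\Fin_*$. Every edge of $N^\otimes$ is cocartesian, so this is the space of symmetric monoidal functors $\I\to N$, which is $\Map_{\Mon}(|\I|,N)$. Lemma~\ref{lemma-invertible} is replaced by the fact that a monoidal transformation between symmetric monoidal functors of rigid categories is invertible \cite[1.13]{dm}, applied to the homotopy categories of $\I$ and of dualizable $Mf$-modules.

On the other hand, for $X=S^0$ the splitting is the shear map $(i,j)\mapsto(i\boxtimes j,j)$. This fails to be an equivalence as soon as $\I$ has a non-invertible object $j$, since $(\one,j)$ is then not in its essential image.
\end{rmk}

\end{document}
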